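\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tm}{T_{max}}

\begin{document}

\title[An alarm-taxis system in arbitrary dimensions]{Global boundedness and stability of an alarm-taxis system in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies an alarm-taxis system for a prey and two predators. When the top predator feeds on the prey through a ratio-dependent response, we prove that classical solutions are global and uniformly bounded in every dimension $N\ge2$, for all parameters and all regular nonnegative initial data. This was previously known in two dimensions, while higher-dimensional results required strong logistic damping. The proof is a scale-by-scale argument which uses no entropy structure and allows an arbitrary smooth signal function. For the Lotka--Volterra response we show that only the primary predator can cause blow-up, and we exclude this in several parameter regimes. We also obtain global stability of the coexistence steady state of the food chain for weak taxis in all dimensions.
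\end{abstract}

\maketitle

\section{Introduction and main results}

A prey under attack may give off a signal that draws in an enemy of its attacker. This indirect defence is the subject of the burglar alarm hypothesis (cf. \cite{Burkenroad}). The standard example is the flashing of dinoflagellates, which exposes grazing copepods to fish (cf. \cite{Abrahams}). Haskell and Bell \cite{HB} turned the hypothesis into a reaction--diffusion--taxis model, which we consider in the form
\begin{equation}\label{sys}
\begin{cases}
u_t=d_1\Delta u+\mu_1u(1-u)-b_1uv-b_3R(u,w),&x\in\Omega,\ t>0,\\
v_t=d_2\Delta v-\xi\nabla\cdot(v\nabla u)+\mu_2v(1-v)+c_1uv-b_2vw,&x\in\Omega,\ t>0,\\
w_t=\Delta w-\chi\nabla\cdot(w\nabla\phi(u,v))+\mu_3w(1-w)+c_2vw+c_3R(u,w),&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\Omega.
\end{cases}
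\end{equation}
Here $u$, $v$ and $w$ are the densities of the prey, the primary predator and the secondary predator, and $\nu$ is the outward normal. The function $\phi$ is the intensity of the alarm signal, the usual choice being $\phi(u,v)=uv$. The response $R$ is either ratio-dependent, $R=\frac{uw}{u+w}$ with $R(0,0)=0$, or of Lotka--Volterra type, $R=uw$. When $b_3=c_3=0$ the kinetics form a food chain. Throughout the paper we assume
\begin{equation}\label{H}
\begin{cases}
\Omega\subset\R^N\ (N\ge2)\text{ is a bounded domain with smooth boundary},\quad \phi\in C^\infty(\R^2),\\
d_1,d_2,\mu_1,\mu_2,\mu_3,b_1,b_2,c_1,c_2>0,\qquad \xi,\chi,b_3,c_3\ge0,\\
u_0,v_0,w_0\in W^{1,\infty}(\Omega),\qquad u_0,v_0,w_0\gneqq0,
\end{cases}
\end{equation}
and we write $K:=\max\{1,\|u_0\|_{L^\infty}\}$.

We recall what is known for $\phi=uv$. The one-dimensional problem was solved in \cite{HB}. For $N=2$ and the ratio-dependent response, Jin, Wang and Wu \cite{JWW} proved global boundedness, and also stability of coexistence states under conditions on the parameters. For $N=2$ and $R=uw$, Li and Wang \cite{LiWang} obtained boundedness when the damping of $w$ is superquadratic. With quadratic damping, Fuest and Lankeit \cite{FL} obtained global classical solutions for $\xi=0$ and generalized solutions for $\xi>0$. In higher dimensions, Zhang, Xu and Xin \cite{ZXX} proved boundedness when the logistic coefficients are sufficiently large (see the account in \cite{FL}). The three-dimensional case is the natural one for the marine example above.

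The difficulty for $N\ge3$ is already present in the chemotaxis--consumption system
\begin{equation}\label{cons}
n_t=\Delta n-\chi\nabla\cdot(n\nabla z)+\kappa n-\mu n^2,\qquad z_t=\Delta z-nz.
\end{equation}
Bounded solutions of \eqref{cons} were found by Tao \cite{Tao} for $\kappa=\mu=0$ and small signals, and by Lankeit and Wang \cite{LW} for large $\mu$. For arbitrary $\mu>0$ the latter paper gives weak solutions. Very recently Shi, Wang and Yang \cite{SWY}, building on \cite{SWY0}, proved global classical solvability of \eqref{cons} with $\kappa=\mu=0$ in every dimension, with bounds on finite time intervals. Their proof relies on the cancellation between the entropy of $n$ and a gradient energy of $z$. In the plane, such structure is dispensed with in \cite{Planar}. System \eqref{sys} contains two couplings like \eqref{cons}, and the signal in the second is a nonlinear function of a density which itself undergoes taxis. These results therefore do not apply to it.

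Our first result removes the restriction on the dimension from the main theorem of \cite{JWW}, without adding any condition.

\begin{theorem}[Global boundedness]\label{GB}
Assume \eqref{H} and let $R(u,w)=\frac{uw}{u+w}$. Then \eqref{sys} has a unique global classical solution in the class of Lemma \ref{local}. It is positive for $t>0$, and there is $C>0$ such that
\begin{equation}\label{bound}
\|u(\cdot,t)\|_{W^{1,\infty}}+\|v(\cdot,t)\|_{W^{1,\infty}}+\|w(\cdot,t)\|_{L^\infty}\le C\quad\text{for all }t>0.
\end{equation}
Moreover $u\le K$, and $\|v(\cdot,t)\|_{L^\infty}$ has a bound independent of $t$, $\chi$ and $\phi$.
\end{theorem}

Next we turn to the Lotka--Volterra response. Its classical solvability with quadratic damping is left open in \cite{JWW,LiWang}, and for $\xi>0$ in \cite{FL}, even when $N=2$.

\begin{theorem}[Lotka--Volterra response]\label{LV}
Assume \eqref{H} and let $R(u,w)=uw$. If $v$ is bounded on the maximal interval of existence, then the solution is global and satisfies \eqref{bound}. This happens in each of the following cases:
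\begin{itemize}
\item[(i)] $N\ge2$ and $0\le\xi\le\xi_0$;
\item[(ii)] $N\ge2$ and $0\le b_3\le b_0$;
\item[(iii)] $N=2$ and $d_1>d_2$;
\item[(iv)] $N=2$, $d_1<d_2$ and $\xi b_3K\le b_2(d_2-d_1)$.
\end{itemize}
The numbers $\xi_0,b_0>0$ depend on $\Omega$, $\phi$, the initial data and the remaining parameters.
\end{theorem}

\begin{remark}
No case restricts $\chi$ or $\mu_1,\mu_2,\mu_3$, and (iii) involves no smallness at all. Theorem \ref{LV} is nevertheless a partial answer: for $R=uw$ we do not know whether $v$ stays bounded for all parameters.
\end{remark}

Our last result concerns the food chain. It extends \cite[Theorem 1.2]{JWW} to all dimensions and drops the condition $(b_1-1)^2+(b_2-1)^2<4$ imposed there.

\begin{theorem}[Global stability for the food chain]\label{GS}
Assume \eqref{H} with $b_3=c_3=0$, and suppose that \eqref{sys} has a positive constant steady state $(u^*,v^*,w^*)$. Then there are $\xi_1,\chi_1>0$ such that for $\xi<\xi_1$ and $\chi<\chi_1$ one can find $C,\lambda>0$ with
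\[
\|u(\cdot,t)-u^*\|_{L^\infty}+\|v(\cdot,t)-v^*\|_{L^\infty}+\|w(\cdot,t)-w^*\|_{L^\infty}\le Ce^{-\lambda t}\quad\text{for all }t>0.
\]
\end{theorem}

The main tool is Proposition \ref{P}, a boundedness principle for a quadratically damped density which consumes bounded signals. It rests on three facts about shrinking parabolic cylinders around a point.
\begin{itemize}
\item The damping, however weak, bounds the density in $L^2$ by the Dirichlet energy of the signals, in a scale-invariant way.
\item That energy is in turn controlled by the square of the scaled mass, so once it is small it decays geometrically.
\item A bounded subsolution of the heat equation has small energy at most scales, so the required smallness always occurs.
\end{itemize}
Iterating scale-invariant quantities is the classical $\varepsilon$-regularity method (cf. \cite{CKN}). It is also used in \cite{SWY0,SWY}, together with heat kernel decompositions of the signal and its flattening at small scales. The new point is the weighted estimate of Lemma \ref{Ln}, which takes the place of the entropy, and the closed recursion it produces. Proposition \ref{P} also shows that solutions of \eqref{cons} are bounded for every $\mu>0$ and $N\ge2$, so the largeness condition of \cite{LW} is unnecessary.

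Section 2 collects the local theory and heat kernel estimates. Theorems \ref{GB}, \ref{LV} and \ref{GS} are proved in Sections 3, 4 and 5 respectively.

\section{Local existence and preliminaries}

We denote by $C$ and $c$ positive constants which may change from line to line, and a subscript indicates an additional dependence. We write $A\approx B$ if $cB\le A\le CB$. The reaction terms in the first two equations of \eqref{sys} are called $f$ and $g$. In this section $R$ is either of the two responses.

The diffusion matrix of \eqref{sys} is lower triangular with diagonal $d_1,d_2,1$, and the kinetics are locally Lipschitz on $[0,\infty)^3$. Hence Amann's theory \cite{A2,A3} and the maximum principle give the following lemma, as in \cite[Lemma 2.1]{JWW}, where the dimension plays no role.

\begin{lemma}[Local existence]\label{local}
Assume \eqref{H}. There are $\Tm\in(0,\infty]$ and a unique classical solution of \eqref{sys} with
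\[
u,v,w\in C^0([0,\Tm);W^{1,p}(\Omega))\cap C^{2,1}(\bar\Omega\times(0,\Tm))\quad\text{for all }p\in(N,\infty).
\]
It is positive in $\bar\Omega\times(0,\Tm)$. If $\Tm<\infty$, then the left side of \eqref{bound} is unbounded on $(0,\Tm)$.
\end{lemma}

\begin{lemma}\label{basic}
We have $u\le K$ and $\int_{(t-1)_+}^t\int_\Omega(v^2+w^2)\le C$ for all $t\in(0,\Tm)$.
\end{lemma}

\begin{proof}
The constant $K$ is a supersolution of the first equation. In the combination $c_2v+b_2w$ the terms containing $vw$ cancel. Since $R\le Kw$, Young's inequality gives
\[
\frac{d}{dt}\int_\Omega(c_2v+b_2w)+\int_\Omega(c_2v+b_2w)+c\int_\Omega(v^2+w^2)\le C.
\]
This bounds $\int_\Omega(c_2v+b_2w)$, and an integration in time finishes the proof.
\end{proof}

Let $G(x,y,t)$ be the kernel of the Neumann heat semigroup $e^{t\Delta}$. It is symmetric in $x,y$, and $\int_\Omega G(x,y,t)\,dy=1$.

\begin{lemma}\label{kernel}
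For each $T_0>0$ there is $C=C(\Omega,T_0)$ such that, for $x,y\in\bar\Omega$ and $0<t\le T_0$,
\begin{gather}
G+t^{\frac12}\big(|\nabla_xG|+|\nabla_yG|\big)+t|\nabla_x\nabla_yG|\le Ct^{-\frac N2}e^{-\frac{|x-y|^2}{Ct}},\label{up}\\
G\ge C^{-1}t^{-\frac N2}e^{-\frac{C|x-y|^2}{t}}.\label{low}
\end{gather}
\end{lemma}

The upper bounds for $G$ and its gradient are classical (see \cite{EI}, or \cite[Lemma 2.2]{SWY}). The mixed derivative is then estimated through the semigroup identity. For \eqref{low} see \cite{GSC}. With $\rho=|x-y|+\sqrt t$, it follows from \eqref{up} that
\begin{equation}\label{poly}
G\le C\rho^{-N},\qquad|\nabla_xG|+|\nabla_yG|\le C\rho^{-N-1},\qquad|\nabla_x\nabla_yG|\le C\rho^{-N-2}.
\end{equation}
It also follows that, for $0<t\le T_0$ and $1\le p\le r\le\infty$,
\begin{equation}\label{semi}
\begin{gathered}
\|e^{t\Delta}\psi\|_{L^r}+t^{\frac12}\|\nabla e^{t\Delta}\psi\|_{L^r}\le Ct^{-\frac N2(\frac1p-\frac1r)}\|\psi\|_{L^p},\\
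\|\nabla e^{t\Delta}\psi\|_{L^\infty}\le C\|\psi\|_{W^{1,\infty}},\qquad
\|e^{t\Delta}\nabla\cdot F\|_{L^\infty}\le Ct^{-\frac12}\|F\|_{L^\infty},
\end{gathered}
\end{equation}
where $F\cdot\nu=0$ on $\partial\Omega$. The bound involving $W^{1,\infty}$ uses $\int_\Omega\nabla_xG\,dy=0$.

\section{Proof of Theorem \ref{GB}}

We first prove a general estimate. We then apply it twice, once to $v$ and once to $w$.

\subsection{A boundedness principle}

\begin{proposition}\label{P}
Let $d_1,d_2,D,\mu,M>0$ and $T\in(0,\infty]$. Let $n,z_1,z_2\ge0$ have on $[0,T)$ the regularity stated in Lemma \ref{local}, and let $q,F\in C^{1,0}(\bar\Omega\times(0,T);\R^N)$. Suppose that
\begin{equation}\label{gen}
\begin{cases}
n_t\le D\Delta n-\nabla\cdot(nq)+M-\mu n^2,&x\in\Omega,\ 0<t<T,\\
\partial_tz_1=d_1\Delta z_1+f_1,&x\in\Omega,\ 0<t<T,\\
\partial_tz_2=d_2\Delta z_2-\nabla\cdot F+f_2,&x\in\Omega,\ 0<t<T,\\
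(D\nabla n-nq)\cdot\nu=\partial_\nu z_1=\partial_\nu z_2=F\cdot\nu=0,&x\in\partial\Omega,\ 0<t<T,
\end{cases}
\end{equation}
and that, for $i=1,2$,
\begin{equation}\label{struct}
\begin{gathered}
z_i\le M,\qquad -M(1+n)\le f_i\le M,\qquad \|n(\cdot,0)\|_{L^\infty}+\|\nabla z_i(\cdot,0)\|_{L^\infty}\le M,\\
|F|\le M|\nabla z_1|,\qquad|q|\le M(|\nabla z_1|+|\nabla z_2|).
\end{gathered}
\end{equation}
Then $n\le C$ in $\Omega\times(0,T)$, where $C$ depends only on $\Omega,d_1,d_2,D,\mu$ and $M$.
\end{proposition}

In this subsection all constants depend only on the quantities just listed. Integrating the inequality for $n$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{mass}
\int_\Omega n(\cdot,t)\le C\quad\text{for all }t\in[0,T).
\end{equation}

Fix $(x_0,t_0)\in\bar\Omega\times(0,T)$; no constant will depend on this point. Put $t_*=(t_0-1)_+$, $r_k=2^{-k}$ and
\[
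Q_0=\Omega\times(t_*,t_0),\qquad Q_k=\{(x,t)\in Q_0:\ |x-x_0|<r_k,\ t_0-t<r_k^2\}\quad(k\ge1).
\]
The function $\ell_k(x,t)=|x-x_0|+\sqrt{t_0-t}+r_k$ is comparable to $r_j$ on $Q_j\setminus Q_{j+1}$ for $j<k$, and to $r_k$ on $Q_k$. Hence for each fixed $\gamma>0$,
\begin{equation}\label{dy}
\ell_k^{-\gamma}\approx\sum_{j=0}^kr_j^{-\gamma}\one_{Q_j}\quad\text{on }Q_0.
\end{equation}
We work with the scale-invariant quantities
\[
a_{i,k}=r_k^{-N}\iint_{Q_k}|\nabla z_i|^2,\qquad m_k=r_k^{-N}\iint_{Q_k}n,\qquad\beta_k=r_k^{2-N}\iint_{Q_k}n^2,
\]
and set $a_k=a_{1,k}+a_{2,k}$. For a nonnegative sequence $y=(y_j)_{j\ge0}$ let
\[
(\cS y)_k=\sum_{j=0}^k2^{j-k}y_j,\qquad(\cT y)_k=\sum_{j=0}^{k-1}2^{\frac32(j-k)}y_j.
\]
The Cauchy--Schwarz inequality and an exchange of summations give
\begin{equation}\label{ST}
\Big(\sum_{j<k}2^{j-k}y_j\Big)^2\le C(\cT y^2)_k,\qquad(\cS\cT y)_k\le C\sum_{j<k}2^{j-k}y_j.
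\end{equation}
Our goal is the decay of
\[
X_k:=2^{-k}+(\cS a)_k.
\]
It is convenient to write $F_1=0$ and $F_2=F$.

\begin{lemma}\label{La}
For all $k\ge0$ we have $a_k\le X_k\le C$.
\end{lemma}

\begin{proof}
Let $k\ge1$, $I=((t_0-r_k^2)_+,t_0)$ and $\rho\in\{r_k,2r_k\}$. Write $B_\rho=B_\rho(x_0)$, and take $\eta\in C_0^\infty(B_{2\rho})$ with $0\le\eta\le1$, $\eta=1$ on $B_\rho$ and $|\nabla\eta|\le C/\rho$. Test the equation for $z_i$ with $z_i\eta^2$. Since $0\le z_i\le M$ and $f_iz_i\le M^2$, Young's inequality yields
\[
\int_I\int_{\Omega\cap B_\rho}|\nabla z_i|^2\le Cr_k^N+C\int_I\int_{\Omega\cap B_{2\rho}}|F_i|^2.
\]
Using this for $i=1$, $\rho=2r_k$ and then for $i=2$, $\rho=r_k$, we obtain $a_k\le C$. For $k=0$ take $\eta\equiv1$. The bound for $X_k$ follows.
\end{proof}

The next lemma is where the quadratic damping is used.

\begin{lemma}\label{Ln}
For all $k\ge0$ we have $m_k+(\cS\beta)_k\le CX_k$. In particular $m_k+\beta_k\le C$.
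\end{lemma}

\begin{proof}
Define
\[
\Gamma(x,t)=\int_0^1\sigma^{-\frac12}\,G\big(x,x_0,D(t_0-t)+r_k^2+\sigma\big)\,d\sigma.
\]
Then $\Gamma_t+D\Delta\Gamma=0$, $\partial_\nu\Gamma=0$ and $\int_\Omega\Gamma=2$. We claim that
\begin{equation}\label{Gam}
\Gamma\approx\ell_k^{1-N}\quad\text{and}\quad|\nabla\Gamma|\le C\ell_k^{-N}\quad\text{on }Q_0.
\end{equation}
The upper bounds follow from \eqref{poly} and the identity
\[
\int_0^\infty\sigma^{-\frac12}(\ell+\sqrt\sigma)^{-\gamma}d\sigma=\frac{2}{\gamma-1}\ell^{1-\gamma}\qquad(\gamma=N,\ N+1).
\]
For the lower bound let $L=\operatorname{diam}\Omega+2$, so that $\ell_k\le L$. For $\sigma\in(\ell_k^2/(2L^2),\ell_k^2/L^2)$ the time argument of $G$ is comparable to $\ell_k^2$, so $G\ge c\ell_k^{-N}$ by \eqref{low}. Integrating over these $\sigma$ proves \eqref{Gam}.

Testing the inequality for $n$ with $\Gamma$ gives
\[
\frac{d}{dt}\int_\Omega n\Gamma+\mu\int_\Omega n^2\Gamma\le\int_\Omega nq\cdot\nabla\Gamma+2M
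\le\frac\mu2\int_\Omega n^2\Gamma+C\int_\Omega|q|^2\ell_k^{-N-1}+2M.
\]
At time $t_*$ we have $\int_\Omega n\Gamma\le C$. Indeed, if $t_*=0$ then $n(\cdot,t_*)\le M$, and otherwise $\Gamma(\cdot,t_*)\le C$ and \eqref{mass} applies. By \eqref{struct} and \eqref{dy} we conclude that
\[
\sup_{t_*<t<t_0}\int_\Omega n\Gamma+\iint_{Q_0}n^2\Gamma\le C\Big(1+\sum_{j=0}^k2^ja_j\Big)=C2^kX_k.
\]
By \eqref{dy} and \eqref{Gam}, the second term on the left is at least $c\sum_{j\le k}2^j\beta_j=c2^k(\cS\beta)_k$. Finally $\Gamma\ge cr_k^{1-N}$ on $Q_k$, whence $m_k\le Cr_k\sup_t\int_\Omega n\Gamma\le CX_k$.
\end{proof}

Conversely, the density controls the signals. It matters that $\beta$ enters with a small coefficient and that $m$ enters quadratically.

\begin{lemma}\label{Lz}
Let $k\ge1$, $\delta\in(0,1)$, $i\in\{1,2\}$, and let $E\subset Q_k$ be measurable. Then
\begin{equation}\label{zE}
r_k^{-N}\iint_E|\nabla z_i|^2\le C\delta^2\beta_{k-1}+C_\delta\frac{|E|}{r_k^{N+2}}\big(4^{-k}+(\cT m^2)_k\big)+C(i-1)(\cT a_{1,\cdot})_k.
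\end{equation}
\end{lemma}

\begin{proof}
Let $(x,t)\in Q_k$ and use the variation-of-constants formula from time $t_*$. Either $t_*=0$ or $t-t_*\ge\frac34$, so by \eqref{semi} the gradient of $e^{d_i(t-t_*)\Delta}z_i(\cdot,t_*)$ is bounded. Since $|f_i|\le M+Mn$, we obtain
\begin{equation}\label{duh}
|\nabla z_i(x,t)|\le C+M\int_{t_*}^t\int_\Omega|\nabla_xG(x,y,d_i(t-s))|\,n(y,s)\,dy\,ds+(i-1)|\nabla H(x,t)|,
\end{equation}
where
\[
H(x,t)=\int_{t_*}^t\int_\Omega\nabla_yG(x,y,d_2(t-s))\cdot F(y,s)\,dy\,ds.
\]
Note that
\begin{equation}\label{sep}
|x-y|+\sqrt{t-s}\ge r_j/4\quad\text{if }(y,s)\in Q_j\setminus Q_{j+1},\ s<t,\ j\le k-2.
\end{equation}

Let $P(x,t)$ be the part of the integral in \eqref{duh} over those $(y,s)\in Q_{k-1}$ with $t-s<\delta^2r_k^2$. By \eqref{up} and Young's convolution inequality,
\[
\|P\|_{L^2(Q_k)}\le C\delta r_k\|n\|_{L^2(Q_{k-1})},\quad\text{so that}\quad r_k^{-N}\iint_{Q_k}P^2\le C\delta^2\beta_{k-1}.
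\]
By \eqref{poly} and \eqref{sep}, the rest of the integral is at most
\[
C(\delta r_k)^{-N-1}\iint_{Q_{k-1}}n+C\sum_{j\le k-2}r_j^{-N-1}\iint_{Q_j}n\le C_\delta r_k^{-1}\sum_{j<k}2^{j-k}m_j.
\]
In view of \eqref{ST}, this bound and the constant in \eqref{duh} give the second term in \eqref{zE}.

It remains to treat $H$. Write $H=H'+H''$, where $H'$ is generated by $F\one_{Q_{k-1}}$. Then $H'$ is the weak solution of $H'_t=d_2\Delta H'-\nabla\cdot(F\one_{Q_{k-1}})$ with no-flux boundary condition and $H'(\cdot,t_*)=0$. The energy inequality gives
\[
d_2^2\iint_{Q_0}|\nabla H'|^2\le\iint_{Q_{k-1}}|F|^2\le Cr_k^Na_{1,k-1}.
\]
Next, the Cauchy--Schwarz inequality gives
\begin{equation}\label{F1}
\iint_{Q_j}|F|\le Cr_j^{N+1}a_{1,j}^{1/2}.
\end{equation}
Together with \eqref{poly} and \eqref{sep}, this yields $|\nabla H''|\le Cr_k^{-1}\sum_{j<k}2^{j-k}a_{1,j}^{1/2}$ on $Q_k$. By \eqref{ST} we get $r_k^{-N}\iint_{Q_k}|\nabla H|^2\le C(\cT a_{1,\cdot})_k$, which completes the proof.
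\end{proof}

\begin{lemma}\label{Lrec}
There is $C_*>0$ such that
\[
X_k\le Y_k:=C_*\Big(2^{-k}+\sum_{j<k}2^{j-k}X_j^2\Big)\quad\text{for all }k\ge0.
\]
\end{lemma}

\begin{proof}
Take $E=Q_k$ in \eqref{zE} and apply $\cS$. Using $a_0\le C$ and \eqref{ST}, we find
\[
(\cS a_{i,\cdot})_k\le C\delta^2(\cS\beta)_k+C_\delta\Big(2^{-k}+\sum_{j<k}2^{j-k}m_j^2\Big)+C(i-1)(\cS a_{1,\cdot})_k.
\]
Insert the inequality for $i=1$ into the one for $i=2$ and use Lemma \ref{Ln}. This gives
\[
X_k\le C\delta^2X_k+C_\delta\Big(2^{-k}+\sum_{j<k}2^{j-k}X_j^2\Big),
\]
with $C$ independent of $\delta$. Now fix $\delta$ so that $C\delta^2\le\frac12$.
\end{proof}

To use this recursion we need one scale at which $Y_k$ is small. The one-sided bound $f_i\le M$ provides it.

\begin{lemma}\label{Lavg}
We have $J^{-1}\sum_{k=0}^Ja_k\to0$ as $J\to\infty$, at a rate depending only on $\Omega,d_1,d_2,D,\mu$ and $M$.
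\end{lemma}

\begin{proof}
For $J\ge1$ put $A_i=\sum_{k=0}^Ja_{i,k}$ and $\Psi_i(x,t)=G(x,x_0,d_i(t_0-t)+r_J^2)$. Then $\int_\Omega\Psi_i=1$ and
\[
\frac{d}{dt}\int_\Omega z_i^2\Psi_i+2d_i\int_\Omega|\nabla z_i|^2\Psi_i=2\int_\Omega F_i\cdot\nabla(z_i\Psi_i)+2\int_\Omega f_iz_i\Psi_i.
\]
Since $z_i^2\le M^2$ and $f_iz_i\le M^2$, we get
\begin{equation}\label{E1}
\iint_{Q_0}|\nabla z_1|^2\Psi_1\le C.
\end{equation}
For $i=2$ we also use Young's inequality, \eqref{poly}, \eqref{dy}, \eqref{F1} and $a_{1,k}\le C$ to obtain
\begin{equation}\label{E2}
\begin{split}
\iint_{Q_0}|\nabla z_2|^2\Psi_2&\le C+C\iint_{Q_0}\big(|F|^2\ell_J^{-N}+|F|\ell_J^{-N-1}\big)\\
&\le C+C\sum_{k=0}^Ja_{1,k}^{1/2}\le C+C(JA_1)^{1/2}.
\end{split}
\end{equation}

These weights degenerate near $t=t_0$, so we treat a thin top layer of each cylinder separately. For $\theta\in(0,1)$ and $1\le k\le J$ let $E_k=Q_k\cap\{t_0-t<\theta r_k^2\}$. By \eqref{low} we have $r_k^{-N}\le C_\theta\Psi_i$ on $Q_k\setminus E_k$. A sum of distinct powers of $2$ is at most twice its largest term, and therefore
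\begin{equation}\label{E3}
\sum_{k=1}^Jr_k^{-N}\one_{Q_k\setminus E_k}\le C_\theta\Psi_i.
\end{equation}
On the other hand $|E_k|\le C\theta r_k^{N+2}$ and $m_k+\beta_k\le C$, so Lemma \ref{Lz} gives
\begin{equation}\label{E4}
\sum_{k=1}^Jr_k^{-N}\iint_{E_k}|\nabla z_i|^2\le(C\delta^2+C_\delta\theta)J+C(i-1)A_1.
\end{equation}
Combining \eqref{E1}--\eqref{E4} with $a_0\le C$ and $A_1\le CJ$, we arrive at
\[
\frac{A_1}{J}\le C\delta^2+C_\delta\theta+\frac{C_\theta}{J},\qquad
\frac{A_2}{J}\le C\delta^2+C_\delta\theta+C_\theta\Big(\frac1J+\Big(\frac{A_1}{J}\Big)^{1/2}\Big).
\]
Choose first $\delta$ small, then $\theta$ small, and then $J$ large. The first inequality shows that $A_1/J\to0$ uniformly. With this known, the second shows the same for $A_2/J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
\textbf{Step 1.} We show that
\begin{equation}\label{decay}
a_k\le C(3/4)^k\quad\text{for all }k\ge0.
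\end{equation}
Since $X_j\le C$, we have
\[
\sum_{k=0}^JY_k\le C\Big(1+\sum_{k=0}^JX_k\Big)\le C\Big(1+\sum_{k=0}^Ja_k\Big).
\]
By Lemma \ref{Lavg} there is $J_0$, independent of $(x_0,t_0)$, such that $Y_{k_0}\le1/(2C_*)$ for some $k_0\le J_0$. By the definition of $Y_k$ and Lemma \ref{Lrec},
\[
Y_{k+1}=\tfrac12Y_k+\tfrac12C_*X_k^2\le\tfrac12(1+C_*Y_k)Y_k.
\]
By induction, $Y_{k+1}\le\frac34Y_k$ for all $k\ge k_0$. Together with Lemma \ref{La} this proves \eqref{decay}.

\textbf{Step 2.} Let $t_0\le T'<T$ and $\bar n=\max_{\bar\Omega\times[0,T']}n$. For $\tau\in(0,1)$ put $t_1=(t_0-\tau)_+$. The variation-of-constants formula, \eqref{mass} and \eqref{semi} give
\[
n(x_0,t_0)\le C\tau^{-\frac N2}+\bar n\int_{t_1}^{t_0}\int_\Omega|\nabla_yG(x_0,y,D(t_0-s))|\,|q(y,s)|\,dy\,ds.
\]
By \eqref{poly} the kernel is at most $C\sum_{j\ge0}r_j^{-N-1}\one_{Q_j}$. Moreover $|Q_j\cap\{s>t_1\}|\le Cr_j^N\min\{r_j^2,\tau\}$. By the Cauchy--Schwarz inequality and \eqref{decay}, the last integral is therefore at most
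\[
C\sum_{j\ge0}a_j^{1/2}\min\{1,2^j\sqrt\tau\}\le C\sum_{j\ge0}(3/4)^{j/2}\min\{1,2^j\sqrt\tau\}.
\]
The right side tends to $0$ as $\tau\to0$, and we fix $\tau$ so that it is at most $\frac12$. Taking the supremum over $(x_0,t_0)$ gives $\bar n\le C+\frac12\bar n$. As $T'<T$ is arbitrary, the proposition is proved.
\end{proof}

\subsection{Boundedness of $\|v(\cdot,t)\|_{L^\infty}$}

In the next two lemmas $R$ is either response and $T\in(0,\Tm]$.

\begin{lemma}\label{Lv}
Suppose that $b_3R(u,w)\le L$ in $\Omega\times(0,T)$. Then $v\le K_1$ in $\Omega\times(0,T)$. The constant $K_1$ depends on $L$ but not on $T$, $\chi$, $\phi$ or $b_3$, and it can be chosen uniformly for $\xi\in[0,1]$.
\end{lemma}

\begin{proof}
Since $u\le K$ and $w\ge0$, we have
\[
-\mu_1K^2-L-b_1Kv\le f\le\frac{\mu_1}4,\qquad g\le\frac{(\mu_2+c_1K)^2}{2\mu_2}-\frac{\mu_2}2v^2.
\]
Hence Proposition \ref{P} applies with $n=v$, $z_1=u$, $z_2=0$, $F=0$, $q=\xi\nabla u$, $D=d_2$ and $\mu=\mu_2/2$.
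\end{proof}

\subsection{Boundedness of $\|w(\cdot,t)\|_{L^\infty}$}

\begin{lemma}\label{Lw}
Suppose that $v\le L$ in $\Omega\times(0,T)$. Then $w+|\nabla u|+|\nabla v|\le K_2$ in $\Omega\times(0,T)$. The constant $K_2$ depends on $L$ but not on $T$, and it can be chosen uniformly for $\xi\in[0,1]$ and for $b_3\in[0,1]$.
\end{lemma}

\begin{proof}
Take $n=w$, $z_1=u$, $z_2=v$, $F=\xi v\nabla u$ and $q=\chi\nabla\phi(u,v)$. Since $u\le K$, $v\le L$ and $0\le R\le Kw$, both $f$ and $g$ lie between $-C(1+w)$ and $C$. The reaction term of the third equation is at most $C-\frac{\mu_3}2w^2$. Also $|F|\le\xi L|\nabla u|$ and $|q|\le C(|\nabla u|+|\nabla v|)$. Thus Proposition \ref{P} gives $w\le C$.

Now $f$ and $g$ are bounded, and \eqref{semi} gives $|\nabla u|\le C$. To estimate $\nabla v$, fix $p>N+2$ and $\tau\in(0,1)$, and let $t_1=(t-\tau)_+$. For $s\in(t_1,t)$ write $u(s)=e^{d_1(s-t_1)\Delta}u(t_1)+\tilde u(s)$. By \eqref{semi} and the $L^p$ theory of the heat equation (cf. \cite{LSU}),
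\[
\|\Delta e^{d_1(s-t_1)\Delta}u(t_1)\|_{L^\infty}\le C(s-t_1)^{-\frac12},\qquad\|\Delta\tilde u\|_{L^p(\Omega\times(t_1,t))}\le C.
\]
Apply the variation-of-constants formula on $(t_1,t)$ to $v_t=d_2\Delta v+g-\xi v\Delta u-\xi\nabla u\cdot\nabla v$. Using \eqref{semi}, H\"older's inequality and $p>N+2$, we obtain
\[
\|\nabla v(t)\|_{L^\infty}\le C_\tau+C\int_{t_1}^t(t-s)^{-\frac12-\frac N{2p}}\|\nabla v(s)\|_{L^p}\,ds.
\]
The right side is locally bounded on $[0,T)$ by Lemma \ref{local}, so $\sup_{s\le t}\|\nabla v(s)\|_{L^\infty}$ is finite. For small $\tau$ the last term is at most half of this supremum, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GB}]
For the ratio-dependent response we have $b_3R\le b_3K$. So Lemmas \ref{Lv} and \ref{Lw} apply with $T=\Tm$, and Lemma \ref{local} gives $\Tm=\infty$ and \eqref{bound}.
\end{proof}

\section{Proof of Theorem \ref{LV}}

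Let $R=uw$. The first assertion of Theorem \ref{LV} follows from Lemmas \ref{Lw} and \ref{local}. It remains to bound $v$ in the four cases.

\subsection{Boundedness of $v$ in arbitrary dimensions}

\begin{lemma}\label{L41}
In cases {\rm(i)} and {\rm(ii)}, $v$ is bounded in $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
(i) Let $\xi\le1$ and
\[
V_0=\max\Big\{\|v_0\|_{L^\infty},\frac{(1+\mu_2+c_1K)^2}{4\mu_2}\Big\},
\]
so that $g+v\le V_0$. Let $T\in(0,\Tm]$ be maximal such that $v\le V_0+1$ in $\Omega\times(0,T)$. By Lemma \ref{Lw}, $|v\nabla u|\le C$ there, with $C$ independent of $\xi$. Since $v_t\le d_2\Delta v-v-\xi\nabla\cdot(v\nabla u)+V_0$, we obtain from \eqref{semi} and the maximum principle that
\[
\|v(t)\|_{L^\infty}\le V_0+C\xi\int_0^te^{-s}(1+s^{-\frac12})\,ds\le V_0+C\xi\quad\text{for }t<T.
\]
If $C\xi\le\frac12$, continuity forces $T=\Tm$.

(ii) Let $K_1$ be given by Lemma \ref{Lv} with $L=K$. Let $K_2\ge\|w_0\|_{L^\infty}$ be given by Lemma \ref{Lw} with $L=K_1$, uniformly for $b_3\le1$. Suppose $b_3\le\min\{1,1/(2K_2)\}$, and let $T\in(0,\Tm]$ be maximal such that $b_3w\le1$ in $\Omega\times(0,T)$. There we have $b_3R\le K$, hence $v\le K_1$, hence $b_3w\le b_3K_2\le\frac12$. So again $T=\Tm$.
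\end{proof}

\subsection{Boundedness of $v$ in two dimensions}

For $N=2$ the available bound $\nabla u\in L^4(\Omega\times(t,t+1))$ is exactly critical. We refine it in the Lorentz scale, remove $\Delta u$ from the equation for $v$, and conclude by the argument of Khas'minskii's lemma (cf. \cite{AS}).

\begin{lemma}\label{L42}
In cases {\rm(iii)} and {\rm(iv)}, $v$ is bounded in $\Omega\times(0,\Tm)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $y(t)=1+\|\nabla u(t)\|_{L^4}^2$. For an interval $I\subset(0,\Tm)$ define
\[
\Lambda(I)=\int_0^\infty|\{s\in I:\ y(s)>\lambda\}|^{\frac12}\,d\lambda.
\]
By \eqref{semi},
\[
\|\nabla u(t)\|_{L^4}\le C+C\int_{(t-1)_+}^t(t-s)^{-\frac34}\|f(s)\|_{L^2}\,ds.
\]
By Lemma \ref{basic}, $\|f(\cdot)\|_{L^2}$ is bounded in $L^2$ on time intervals of length at most $2$. Convolution with $|s|^{-3/4}$ maps $L^2(\R)$ boundedly into the Lorentz space $L^{4,2}(\R)$ by O'Neil's inequality \cite{ON}. Since $\|h\|_{L^{4,2}}^2\approx\int_0^\infty|\{h^2>\lambda\}|^{1/2}d\lambda$, we conclude that
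\begin{equation}\label{Lam}
\Lambda(I)\le C\quad\text{whenever }|I|\le1.
\end{equation}
Writing $y=\int_0^\infty\one_{\{y>\lambda\}}d\lambda$, we see that
\begin{equation}\label{Lam2}
\|y\|_{L^2(I)}\le\Lambda(I),\qquad\int_{I\cap\{s<t\}}(t-s)^{-\frac12}y(s)\,ds\le2\Lambda(I).
\end{equation}
Minkowski's inequality gives $\sum_j\Lambda(I_j)^2\le\Lambda(I)^2$ for disjoint $I_j\subset I$, and $\Lambda(I)$ depends continuously on the endpoints of $I$. So for each $\varepsilon>0$, any interval of length at most $1$ splits into at most $1+C\varepsilon^{-2}$ consecutive intervals with $\Lambda(I_j)\le\varepsilon$.

\textbf{Step 2.} Test the second equation with $v$. The inequality $\|v\|_{L^4}^2\le C\|v\|_{L^2}\|v\|_{W^{1,2}}$ and Young's inequality give
\[
\frac{d}{dt}\int_\Omega v^2\le Cy^2\int_\Omega v^2.
\]
By Lemma \ref{basic}, \eqref{Lam}, \eqref{Lam2} and the uniform Gr\"onwall lemma, $\|v(t)\|_{L^2}\le C$ on $(0,\Tm)$.

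\textbf{Step 3.} Let $\kappa=\xi/(d_1-d_2)$ and $V=ve^{\kappa u}$. With this choice the terms containing $\Delta u$ cancel, and
\[
V_t=d_2\Delta V-(2d_2\kappa+\xi)\nabla u\cdot\nabla V+\Big(d_1\kappa^2|\nabla u|^2+\frac gv+\kappa f\Big)V.
\]
The coefficient of $w$ in $g/v+\kappa f$ is $-(b_2+\kappa b_3u)$. It is nonpositive in case (iii) because $\kappa\ge0$, and in case (iv) because $|\kappa|b_3K\le b_2$. Hence $g/v+\kappa f\le C(1+v)$. By Young's inequality, $Z=V^2$ satisfies
\[
Z_t\le d_2\Delta Z+C(1+v+|\nabla u|^2)Z,\qquad\partial_\nu Z=0.
\]
By Step 2 we have $\|Z\|_{L^1}\le C$ and $\|1+v+|\nabla u|^2\|_{L^2}\le Cy$. So for $0\le s<t<\Tm$ with $t-s\le1$, \eqref{semi} and \eqref{Lam2} give
\begin{equation}\label{Z}
\|Z(t)\|_{L^\infty}\le\min\Big\{\|Z(s)\|_{L^\infty},\frac C{t-s}\Big\}+C_0\Lambda((s,t))\sup_{s<\sigma<t}\|Z(\sigma)\|_{L^\infty}.
\end{equation}

Given $t_0<\Tm$, split $((t_0-1)_+,t_0)$ as in Step 1 with $\varepsilon=1/(4C_0)$. The number of pieces is at most some $J$ independent of $t_0$. On each piece $(s_0,s_1)$, \eqref{Z} with $s=s_0$ gives
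\begin{equation}\label{Z2}
\|Z(s_1)\|_{L^\infty}\le2\|Z(s_0)\|_{L^\infty}.
\end{equation}
Let $\mathcal N=\sup_{s_0<t\le s_1}(t-s_0)\|Z(t)\|_{L^\infty}$. Then \eqref{Z} with $s=(s_0+t)/2$ gives $\mathcal N\le C+\frac12\mathcal N$, and so
\begin{equation}\label{Z3}
\|Z(s_1)\|_{L^\infty}\le\frac C{s_1-s_0}.
\end{equation}
If $t_0\le1$, then \eqref{Z2} yields $\|Z(t_0)\|_{L^\infty}\le2^J\|Z(0)\|_{L^\infty}$. If $t_0>1$, some piece has length at least $1/J$. Using \eqref{Z3} on it and \eqref{Z2} on the later pieces, we get $\|Z(t_0)\|_{L^\infty}\le C2^JJ$. Since $0\le u\le K$, it follows that $v$ is bounded.
\end{proof}

Lemmas \ref{L41} and \ref{L42} complete the proof of Theorem \ref{LV}.

\section{Global stabilization of solutions}

We use the Lyapunov functional of \cite{JWW}, with the classical Volterra weights that cancel the predation terms.

\begin{proof}[Proof of Theorem \ref{GS}]
Let $\xi\le1$. By Theorem \ref{GB} and Lemma \ref{Lv}, the solution is global, $u\le K$ and $v\le K_1$, with $K_1$ independent of $\xi$ and $\chi$. Put $\alpha_1=b_1/c_1$ and $\alpha_2=\alpha_1b_2/c_2$. For $t>0$ define
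\begin{gather*}
\mathcal E=\mathcal I_u+\alpha_1\mathcal I_v+\alpha_2\mathcal I_w,\qquad\mathcal I_s=\int_\Omega\Big(s-s^*-s^*\ln\frac s{s^*}\Big),\\
\mathcal F=\int_\Omega\big(\mu_1(u-u^*)^2+\alpha_1\mu_2(v-v^*)^2+\alpha_2\mu_3(w-w^*)^2\big).
\end{gather*}
Using the steady state equations, we compute
\begin{align*}
\mathcal E'+\mathcal F={}&-\int_\Omega\Big(d_1u^*\frac{|\nabla u|^2}{u^2}+\alpha_1d_2v^*\frac{|\nabla v|^2}{v^2}+\alpha_2w^*\frac{|\nabla w|^2}{w^2}\Big)\\
&+\alpha_1\xi v^*\int_\Omega\frac{\nabla u\cdot\nabla v}v+\alpha_2\chi w^*\int_\Omega\frac{\nabla\phi(u,v)\cdot\nabla w}w.
\end{align*}
We have $|\nabla u|+|\nabla\phi(u,v)|\le C(|\nabla u|/u+|\nabla v|/v)$, with $C$ independent of $\xi$ and $\chi$. So for small $\xi$ and $\chi$, Young's inequality gives $\mathcal E'+\mathcal F\le0$.

By \eqref{up}, $\|e^{s\Delta}\nabla\cdot F\|_{C^{1/2}}\le Cs^{-3/4}\|F\|_{L^\infty}$ for $s\le1$. Hence \eqref{bound} and the variation-of-constants formula show that $u$, $v$ and $w$ are bounded in $C^{1/2}(\bar\Omega)$ for $t\ge1$. By interpolation there is $\vartheta>0$ such that
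\begin{equation}\label{int}
\|u-u^*\|_{L^\infty}+\|v-v^*\|_{L^\infty}+\|w-w^*\|_{L^\infty}\le C\mathcal F^\vartheta\quad\text{for }t\ge1.
\end{equation}
Since $\int_1^\infty\mathcal F<\infty$, we have $\mathcal F(t_j)\to0$ along some sequence $t_j\to\infty$. Then $\mathcal E(t_j)\to0$ by \eqref{int}, and $\mathcal E(t)\to0$ by monotonicity. Boundedness of the solution gives $\mathcal F\le C\mathcal E$, so the left side of \eqref{int} tends to $0$. For large $t$ we therefore also have $\mathcal E\le C\mathcal F$, and hence $\mathcal E'+c\mathcal E\le0$. Thus $\mathcal E$ and $\mathcal F$ decay exponentially, and \eqref{int} and \eqref{bound} finish the proof.
\end{proof}

\end{document}
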